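\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\def\C{{\mathbf{C}}}
\def\RC{{\widehat{\mathbf{C}}}}
\def\R{{\mathbf{R}}}
\def\H{{\mathbf{H}}}
\def\N{{\mathbf{N}}}
\def\D{{\mathbf{D}}}
\def\F{{\mathcal{F}}}
\def\I{{\mathcal{I}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal curvature bounds and islands]{Optimal curvature bounds and islands for the Gauss maps of various classes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10, 30D35; Secondary 30D45, 30F45, 53C42}

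\begin{abstract}
Consider a conformal metric $(1+|g|^{2})^{m}|\omega|^{2}$ on an open Riemann surface, where $g$ has totally ramified values of total weight greater than $m+2$ and of mutual distance at least $L$. We prove that its curvature $K$ and the distance $d$ to the boundary satisfy $|K|^{1/2}d\leq C_{m}L^{-m-1}$. The order in $L$ is optimal, and for minimal surfaces in Euclidean three-space this removes the logarithmic factor from Fujimoto's estimate. The bound persists if $g$ merely has no islands of low multiplicity over disks of radius $\varepsilon_{m}L$. We also give a necessary and sufficient condition for a conformally invariant family of Gauss maps to satisfy a curvature bound. With it we show that the Ahlfors islands theorem fails for the Gauss maps of complete minimal surfaces, even for infinitely many disjoint round disks.
\end{abstract}

\maketitle

\section{Introduction}
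A restriction on the Gauss map of a minimal surface in $\R^{3}$ often forces an inequality $|K(p)|^{1/2}\leq C/d(p)$ between the Gaussian curvature and the distance to the boundary. Osserman \cite{Os1960} obtained such an inequality when the Gauss map omits an open set, and Fujimoto \cite{Fu1988} when it omits five values. In \cite{Fu1992}, Fujimoto allowed totally ramified values and also studied the constant. For five omitted values whose least mutual distance $L$ is small, he proved that
\begin{equation}\label{eq-Fujimoto}
|K(p)|^{1/2}\leq \frac{C}{d(p)}\,\frac{\log^{2}(1/L)}{L^{3}},
\end{equation}
and he showed that the exponent $3$ cannot be lowered.

Kawakami \cite{Ka2013, Ka2015} treated several classes of surfaces at once by means of the metric $ds^{2}=(1+|g|^{2})^{m}|\omega|^{2}$, in which minimal surfaces correspond to $m=2$. By \cite[Theorem 2.1]{Ka2015}, if all $\alpha_{j}$-points of $g$ have multiplicity at least $\nu_{j}$ and $\gamma=\sum_{j}(1-1/\nu_{j})>m+2$, then a curvature bound holds with some constant depending on $m$, $\gamma$ and the $\alpha_{j}$. For complete metrics he deduced a version of the Ahlfors islands theorem \cite{Ah1935} over small disks, whose radius is chosen after $g$ is given \cite[Corollaries 2.6 and 2.7]{Ka2015}.

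Another approach uses normal families. Ros \cite{Ro2002} for $m=2$, and Kasao and Kawakami \cite{KK2024} for all $m$, proved that a compact property of Gauss maps either yields a curvature bound or is possessed by a nonflat complete example. Kasao \cite{Kas2026} recently derived Kawakami's theorem from this alternative. There are also curvature bounds for maps into projective spaces (\cite{OR1997, CLLR2021, CH2026}). These results do not give the size of the constant, and the alternative does not tell which of its two cases occurs.

In this paper we find the optimal order of the constant, characterize the families of Gauss maps that satisfy a curvature bound, and decide whether the islands theorem extends to arbitrary disks. Section 2 contains the statements. We first give the bound $|K|^{1/2}d\leq C_{m}L^{-m-1}$ under a hypothesis on islands that is weaker than total ramification (Theorem \ref{thm-bound}). It strengthens \cite[Theorem 2.1]{Ka2015} in both hypothesis and conclusion, and its order in $L$ is attained (Example \ref{exa-sharp}). We next attach to each invariant family $\F$ of meromorphic functions a growth rate $\beta(\F)$, and show that $\F$ satisfies a curvature bound if and only if $m\beta(\F)<1$ (Theorem \ref{thm-criterion}). This criterion yields complete metrics for which $g$ has no island over any of infinitely many disjoint disks (Theorem \ref{thm-counter}). The proofs are in Section 3. In Section 4 we apply the results to minimal surfaces in $\R^{3}$, where the logarithm in (\ref{eq-Fujimoto}) disappears, and to the other classes of surfaces considered in \cite{Ka2015}.

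\section{Main results}
\subsection{Optimal curvature bound and its corollaries}
We write $\N=\{1,2,\ldots\}$, $\RC=\C\cup\{\infty\}$, $\D_{r}=\{|z|<r\}$ and $\D=\D_{1}$. On $\RC$ we use the distance
$$
|a,b|=\frac{|a-b|}{\sqrt{1+|a|^{2}}\sqrt{1+|b|^{2}}},\qquad |a,\infty|=\frac{1}{\sqrt{1+|a|^{2}}},
$$
and we put $D(a,r)=\{w\,;\,|w,a|<r\}$. Our object is a positive definite conformal metric
\begin{equation}\label{eq-metric}
ds^{2}=(1+|g|^{2})^{m}|\omega|^{2}\qquad (m\in\N)
\end{equation}
on a connected open Riemann surface $\Sigma$, with $g$ a meromorphic function and $\omega$ a holomorphic $1$-form. We denote its Gaussian curvature by $K$. The distance $d(p)$ to the boundary is the greatest lower bound for the length of a divergent curve starting at $p$. An {\it island} of $g$ over a Jordan domain $V$ is a relatively compact, simply connected component $U$ of $g^{-1}(V)$. Its {\it multiplicity} is the degree of $g\colon U\to V$.

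\begin{theorem}\label{thm-bound}
For each $m\in\N$ there are constants $C_{m}>0$ and $0<\varepsilon_{m}<1/2$, depending only on $m$, with the following property. Let $\Sigma$ carry a metric (\ref{eq-metric}). Take distinct points $\alpha_{1},\ldots,\alpha_{q}\in\RC$ and $\nu_{1},\ldots,\nu_{q}\in\N\cup\{\infty\}$ with
\begin{equation}\label{eq-gamma}
\gamma=\sum_{j=1}^{q}\biggl(1-\frac{1}{\nu_{j}}\biggr)>m+2,
\end{equation}
and set $L_{j}=\min_{i\neq j}|\alpha_{i},\alpha_{j}|$ and $L=\min_{j}L_{j}$. Assume that for each $j$ there is a radius $0<r_{j}\leq\varepsilon_{m}L_{j}$ such that $g$ has no island of multiplicity less than $\nu_{j}$ over $D(\alpha_{j},r_{j})$. Then
\begin{equation}\label{eq-bound}
|K(p)|^{1/2}\leq\frac{C_{m}}{L^{m+1}\,d(p)}\qquad (p\in\Sigma).
\end{equation}
\end{theorem}

Every island over $D(\alpha_{j},r_{j})$ contains an $\alpha_{j}$-point. Hence we obtain the following sharp form of \cite[Theorem 2.1]{Ka2015}.

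\begin{corollary}\label{cor-ramified}
If (\ref{eq-gamma}) holds and every $\alpha_{j}$-point of $g$ has multiplicity at least $\nu_{j}$ $(1\leq j\leq q)$, then (\ref{eq-bound}) holds.
\end{corollary}

A complete metric has $d\equiv\infty$, and $K\equiv 0$ only when $g$ is constant. We therefore also get an islands theorem in which the disks do not depend on $g$.

\begin{corollary}\label{cor-islands}
Let the metric (\ref{eq-metric}) be complete and $g$ nonconstant. If (\ref{eq-gamma}) holds, then for some $j$ the function $g$ has an island of multiplicity less than $\nu_{j}$ over $D(\alpha_{j},\varepsilon_{m}L_{j})$. In particular, if $q=2m+5$, it has an island of multiplicity one over one of these disks.
\end{corollary}

The order $L^{-m-1}$ is best possible for every $m$ and every $\nu_{1},\ldots,\nu_{q}$, as the next example shows. For $m=2$ it is a piece of Enneper's surface (compare \cite{Fu1992}).

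\begin{example}\label{exa-sharp}
For $R\geq 1$ let $\Sigma=\D_{R}$, $g=z$ and $\omega=dz$. Then $g$ omits the points $\alpha_{j}=Re^{2\pi ij/q}$, for which $L=2R\sin(\pi/q)/(1+R^{2})$. Thus $L\to 0$ as $R\to\infty$, and
$$
|K(0)|^{1/2}d(0)=\sqrt{2m}\int_{0}^{R}(1+t^{2})^{m/2}dt\geq\frac{\sqrt{2m}}{m+1}\biggl(\frac{\sin(\pi/q)}{L}\biggr)^{m+1}.
$$
\end{example}

\begin{remark}
Condition (\ref{eq-gamma}) is necessary for every choice of the $\alpha_{j}$ and $\nu_{j}$; see Remark \ref{rem-threshold}. The constants $C_{m}$ and $\varepsilon_{m}$ come from a compactness argument, and we do not obtain their numerical values.
\end{remark}

\subsection{Criterion for a curvature bound}
For a meromorphic function $g$ on a disk, the spherical derivative and the Ahlfors--Shimizu characteristic are
$$
g^{\#}=\frac{|g'|}{1+|g|^{2}},\qquad T(r,g)=\frac{1}{\pi}\int_{\D_{r}}(g^{\#})^{2}\log\frac{r}{|z|}\,dA,
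$$
where $dA$ is the Euclidean area element. We shall compare $T$ with the function
$$
\ell(z)=\log\frac{1}{1-|z|^{2}}.
$$

\begin{definition}
A nonempty family $\F$ of meromorphic functions on $\D$ is {\it invariant} if $g\circ\varphi\in\F$ for all $g\in\F$ and all M\"obius transformations $\varphi$ with $\varphi(\D)\subset\D$. For such a family we set
$$
T_{\F}(r)=\sup_{g\in\F}T(r,g),\qquad \beta(\F)=\inf_{0<r<1}\frac{T_{\F}(r)}{\ell(r)}\in[0,\infty].
$$
We say that $\F$ {\it satisfies the $m$-curvature bound} with constant $C$ if $|K|^{1/2}\leq C/d$ holds for every metric (\ref{eq-metric}) on $\D$ with $g\in\F$. The closure of $\F$ under locally uniform spherical convergence is denoted by $\overline{\F}$.
\end{definition}

Working on $\D$ is no restriction, since one can pass to the universal covering and, if this is $\C$, exhaust it by disks.

\begin{theorem}\label{thm-criterion}
An invariant family $\F$ satisfies the $m$-curvature bound with some constant if and only if $m\beta(\F)<1$. More precisely, the following hold.
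\begin{enumerate}
\item[(i)] If $mT_{\F}(r)<\ell(r)$ for one $r\in(0,1)$, then the bound holds with
$$
C=\frac{\sqrt{2m}\;e^{(m+1)T_{\F}(r)}}{r\,\bigl(1-mT_{\F}(r)/\ell(r)\bigr)}.
$$
\item[(ii)] If $m\beta(\F)\geq 1$, then the bound holds with no constant. If in addition $\F$ is normal, then there is a complete metric (\ref{eq-metric}) of bounded curvature on $\D$ with nonconstant $g\in\overline{\F}$.
\end{enumerate}
Moreover, $T_{\F}(r)/\ell(r)\to\beta(\F)$ as $r\to 1$.
\end{theorem}

\begin{remark}
For compact properties, the existence of a complete example when the bound fails is the alternative of \cite{Ro2002, KK2024}. What is new is that the number $\beta(\F)$ decides between the two cases, including the borderline $m\beta(\F)=1$. The comparison of $T(r,g)$ with $\log(1/(1-r))$ for a single Gauss map goes back to Fujimoto \cite{Fu1983}. The number $\beta(\F)$ is an analogue of Seip's upper uniform density \cite{Se1993}.
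\end{remark}

\subsection{Failure of the islands theorem for arbitrary disks}
For meromorphic functions on $\C$, the Ahlfors islands theorem holds for any Jordan domains with pairwise disjoint closures. One might expect the same of Corollary \ref{cor-islands}, perhaps with a larger number of domains. This is false for every $m$, so the restriction on the radii in Theorem \ref{thm-bound} cannot be replaced by disjointness.

\begin{theorem}\label{thm-counter}
There is an infinite sequence of round disks $V_{1},V_{2},\ldots\subset\C$ with pairwise disjoint closures and the following property. For every $m\in\N$ there is a complete metric (\ref{eq-metric}) of bounded curvature on $\D$ such that $g$ is nonconstant and has no island over any $V_{j}$.
\end{theorem}

\section{Proof of main theorems}
\subsection{Preliminaries}
Write (\ref{eq-metric}) locally as $ds=e^{u}|dz|$. Then $u$ is smooth and
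\begin{equation}\label{eq-u}
\Delta u=2m\,(g^{\#})^{2},
\end{equation}
so that
\begin{equation}\label{eq-K}
|K|^{1/2}=\sqrt{2m}\;g^{\#}e^{-u}.
\end{equation}
Conversely, every solution $u$ of (\ref{eq-u}) on a disk comes from a metric (\ref{eq-metric}). Indeed, let $g=g_{1}/g_{0}$, where $G=(g_{0},g_{1})$ is holomorphic and nowhere zero. Then $u-m\log\|G\|$ is the real part of a holomorphic function $h$, and we take $\omega=g_{0}^{m}e^{h}dz$. In particular, on a disk we may compose $g$ with a rotation of the sphere and keep the same metric.

Let $M_{r}(v)$ be the mean of a smooth function $v$ over $|z|=r$. Jensen's formula reads
\begin{equation}\label{eq-Jensen}
M_{r}(v)-v(0)=\frac{1}{2\pi}\int_{\D_{r}}\Delta v\,\log\frac{r}{|z|}\,dA.
\end{equation}
For a solution of (\ref{eq-u}) it gives $M_{r}(u)-u(0)=mT(r,g)$. The Poincar\'e metric $2e^{\ell}|dz|$ has area element $\Delta\ell\,dA$, and we denote its distance by $\dist$. We put $\varphi_{a}(z)=(z+a)/(1+\bar{a}z)$ for $a\in\D$.

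If $R<d(p)$, the closed geodesic ball of radius $R$ about $p$ is compact. Hence $d(p)$ is the limit of the corresponding distances for any exhaustion of $\Sigma$ by subdomains. It does not change when we pass to a covering surface.

We shall use two classical results.

\begin{lemma}[Zalcman; see \cite{Za1998}]\label{lem-Zalcman}
Let $g_{n}$ be meromorphic on $\D$ with $g_{n}^{\#}(0)\to\infty$. After passing to a subsequence, there are points $|z_{n}|\leq 1/2$ and positive numbers $t_{n}\to 0$ such that $g_{n}(z_{n}+t_{n}z)$ converges locally uniformly on $\C$ to a meromorphic function $f$ with $f^{\#}\leq f^{\#}(0)=1$.
\end{lemma}

\begin{lemma}[{\cite[IV.9]{FK1992}, \cite{Ah1938}}]\label{lem-orbifold}
Let $E\subset\RC$ be finite, let $\nu\colon E\to\{2,3,\ldots,\infty\}$, and suppose that
\begin{equation}\label{eq-kappa}
\kappa:=\sum_{a\in E}\biggl(1-\frac{1}{\nu(a)}\biggr)-2
\end{equation}
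is positive.
\begin{enumerate}
\item[(i)] There are a Fuchsian group $\Gamma$ and a meromorphic function $J$ on $\D$ whose fibers are the orbits of $\Gamma$. The map $J$ is an unbranched covering over $\RC\setminus E$. For $a\in E$, all its $a$-points have multiplicity $\nu(a)$, and there are none if $\nu(a)=\infty$.
\item[(ii)] The Poincar\'e metric descends by $J$ to a metric $\rho(w)|dw|$ on $\RC\setminus E$ of area $2\pi\kappa$. In a coordinate $\zeta$ centered at $a\in E$, its density is comparable to $|\zeta|^{1/\nu(a)-1}$ if $\nu(a)<\infty$, and to $1/(|\zeta|\log(1/|\zeta|))$ otherwise.
\item[(iii)] Let $h$ be nonconstant and meromorphic on $\D$, and let all its $a$-points have multiplicity at least $\nu(a)$ for $a\in E$. Then $\rho(h)^{2}|h'|^{2}\leq\Delta\ell$ outside $h^{-1}(E)$. Consequently there is no such function on $\C$.
\end{enumerate}
\end{lemma}

The next lemma gives all our upper bounds for $d$. Its proof combines an auxiliary metric of the type used by Fujimoto \cite{Fu1988, Fu1992} with a Schwarz lemma in the spirit of \cite{Ya1978, OR1997}. Our auxiliary metric is smooth and of nonnegative curvature, whereas Fujimoto's is flat and singular.

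\begin{lemma}\label{lem-distance}
Let $u$ be any smooth function on $\D$ with $\Delta u\leq\lambda\Delta\ell$, where $0\leq\lambda<1$. Then the metric $e^{u}|dz|$ satisfies $d(0)\leq e^{u(0)}/(1-\lambda)$.
\end{lemma}

\begin{proof}
The function $v=(u-\lambda\ell)/(1-\lambda)$ is superharmonic, so $d\sigma=e^{v}|dz|$ has nonnegative curvature. Let $d_{\sigma}$ be its distance to the boundary. We claim that
\begin{equation}\label{eq-Schwarz}
d_{\sigma}\leq e^{v-\ell}\quad\text{on }\D.
\end{equation}
After pulling $d\sigma$ back by $\varphi_{a}$, it suffices to prove this at $0$. Let $t$ be the $\sigma$-distance from $0$, and let $0<R<d_{\sigma}(0)$. The ball $\Omega=\{t<R\}$ is relatively compact in $\D$. On $\Omega\setminus\{0\}$ the Laplacian comparison theorem \cite{Ca1958} gives $\Delta_{\sigma}t\leq 1/t$ in the weak sense, so $\log t$ is superharmonic there. The function $\log t-\log|z|$ extends continuously to $0$ with value $v(0)$, and is therefore superharmonic on $\Omega$. It is at least $\log R$ on $\partial\Omega$. Hence $v(0)\geq\log R$, which proves (\ref{eq-Schwarz}).

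Now let $R=d_{\sigma}(0)\leq e^{v(0)}$. By the Hopf--Rinow argument, $R$ is the radius of the largest ball on which the exponential map at $0$ is defined. Thus there is a divergent unit-speed $\sigma$-geodesic $c\colon[0,R)\to\D$ starting at $0$, and $d_{\sigma}(c(s))\geq R-s$. By (\ref{eq-Schwarz}),
$$
e^{u}|dz|=e^{\lambda(\ell-v)}d\sigma\leq d_{\sigma}^{-\lambda}\,d\sigma.
$$
Hence the length of $c$ in the metric $e^{u}|dz|$ is at most
$$
\int_{0}^{R}\frac{ds}{(R-s)^{\lambda}}=\frac{R^{1-\lambda}}{1-\lambda}\leq\frac{e^{u(0)}}{1-\lambda}. \qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm-bound}}
We first show that the absence of islands over shrinking disks implies an approximate Schwarz lemma. The use of Lemma \ref{lem-Zalcman} for small disks follows Bergweiler \cite{Be1998}. Here we must also let the disks collide.

Fix integers $\nu_{1},\ldots,\nu_{q}\geq 2$. For each $n$ let $D_{1}^{n},\ldots,D_{q}^{n}$ be pairwise disjoint round disks in $\RC$. Suppose that $D_{j}^{n}$ {\it shrinks} to a point $a_{j}$, that is, each neighborhood of $a_{j}$ contains $D_{j}^{n}$ for large $n$. Put $E=\{a_{1},\ldots,a_{q}\}$ and, for $a\in E$,
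\begin{equation}\label{eq-nu}
\nu(a)=\begin{cases}\nu_{j}&\text{if $j$ is the only index with $a_{j}=a$},\\ \infty&\text{if there are several such indices}.\end{cases}
\end{equation}

\begin{lemma}\label{lem-limit}
Suppose that the number (\ref{eq-kappa}) of $(E,\nu)$ is positive, and let $\rho$ be as in Lemma \ref{lem-orbifold}. Let $h_{n}$ be meromorphic on $\D$ with no island of multiplicity less than $\nu_{j}$ over $D_{j}^{n}$ $(1\leq j\leq q)$.
\begin{enumerate}
\item[(i)] There is a constant $A$ such that $(1-|z|^{2})h_{n}^{\#}\leq A$ on $\D$ for all large $n$.
\item[(ii)] If $Q\subset\C\setminus E$ is compact and $\theta>1$, then $\rho(h_{n})^{2}|h_{n}'|^{2}\leq\theta\Delta\ell$ on $h_{n}^{-1}(Q)$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_{n}$ be functions with the same property regarding islands, and suppose that a subsequence converges locally uniformly on a plane domain to a nonconstant function $f$. We claim that for $a\in E$ every $a$-point of $f$ has multiplicity at least $\nu(a)$.

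After a rotation we may assume that $a=0$. Let $z_{0}$ be a zero of $f$ of order $k$. Choose a closed disk $W$ about $z_{0}$ on which $f$ has no pole and $ff'$ has no zero except $z_{0}$. Choose a disk $B$ about $0$ whose closure misses $f(\partial W)$. For large $n$, the function $f_{n}$ is holomorphic on $W$ and maps $\partial W$ outside $\overline{B}$. It takes each value of $B$ exactly $k$ times in $W$, and it has exactly $k-1$ critical points there, counted with multiplicity.

If $a_{j}=0$, then $D_{j}^{n}\subset B$ for large $n$. The components of $W\cap f_{n}^{-1}(D_{j}^{n})$ are relatively compact in the interior of $W$, and they are simply connected by the maximum principle. So they are islands, whose multiplicities are at least $\nu_{j}$ and add up to $k$. In particular $k\geq\nu_{j}$. By the Riemann--Hurwitz formula they contain at least $k-k/\nu_{j}\geq k/2$ critical points. Two indices $j$ with $a_{j}=0$ would thus give at least $k$ critical points in $W$, which is impossible. This proves the claim.

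The hypothesis on $h_{n}$ is preserved by composition with automorphisms of $\D$. If (i) fails, we may therefore assume that $h_{n}^{\#}(0)\to\infty$ along a subsequence. Lemma \ref{lem-Zalcman} and the claim then give a function on $\C$ that contradicts Lemma \ref{lem-orbifold}(iii). If (ii) fails, we may assume that $h_{n}(0)\in Q$ and that the inequality fails at $0$ along a subsequence. By (i) and Marty's theorem, a further subsequence converges to a function $h$ with $h(0)\in Q$ and $\rho(h(0))^{2}|h'(0)|^{2}\geq\theta\Delta\ell(0)$. By the claim, this again contradicts Lemma \ref{lem-orbifold}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Suppose that the theorem is false for some $m$. Then for each $n\geq 3$ there are data satisfying the hypotheses with $r_{j}\leq L_{j}/n$, and a point $p$ with $K(p)\neq 0$ and
\begin{equation}\label{eq-contrary}
|K(p)|^{1/2}d(p)>nL^{-m-1}.
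\end{equation}

{\it Step 1: Reductions.}
Deleting some $\alpha_{j}$ or lowering some $\nu_{j}$ preserves these properties as long as (\ref{eq-gamma}) remains true, because $L_{j}$ and $L$ can only increase. So we may assume that $2\leq\nu_{j}<\infty$ and $q\leq 2m+5$. Along a subsequence, $q$ is constant and each $\nu_{j}$ is nondecreasing in $n$. Lowering each $\nu_{j}$ to its first value, we make $\nu_{1},\ldots,\nu_{q}$ independent of $n$.

The hypothesis on islands passes to the universal covering of $\Sigma$. Indeed, an island upstairs is a finite, simply connected covering of a relatively compact component downstairs. The fundamental group of that component is finite and free, hence trivial, so the component is an island of the same multiplicity. The hypothesis also passes to subdomains. Restricting to a large disk if the covering is $\C$, we may assume that $\Sigma=\D$ and $p=0$.

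Denote the $n$th data by $g_{n}$, $u_{n}$, $\alpha_{j}^{n}$, the disks by $D_{j}^{n}$, and the value of $L$ by $\Lambda_{n}$. After a rotation, $|\alpha_{j}^{n}|\leq R$ with $R$ depending only on $q$. From now on $C$ stands for constants independent of $n$. The disks $D_{j}^{n}$ are pairwise disjoint, and for large $n$,
\begin{equation}\label{eq-small}
|w-\alpha_{j}^{n}|\leq\frac{C}{n}\min_{i\neq j}|\alpha_{i}^{n}-\alpha_{j}^{n}|\qquad(w\in D_{j}^{n}).
\end{equation}

{\it Step 2: Separation of scales.}
We use the degeneration of a marked sphere to a tree of spheres (compare \cite{Kn1983}) in the following elementary form. For a subset $I$ of $I_{0}=\{1,\ldots,q\}$ with at least two elements, put
$$
\delta_{I}^{n}=\max_{i,j\in I}|\alpha_{i}^{n}-\alpha_{j}^{n}|,\qquad X_{I}^{n}(w)=\frac{w-\alpha_{\min I}^{n}}{\delta_{I}^{n}}.
$$
Then $\Lambda_{n}\leq\delta_{I}^{n}\leq 2R$. Passing to a subsequence, we may assume that $X_{I}^{n}(\alpha_{j}^{n})$ converges to a point $a_{I,j}\in\RC$ for all $I$ and $j$. The relation $a_{I,i}=a_{I,j}$ divides $I$ into at least two classes. We define {\it clusters} recursively: $I_{0}$ is a cluster, and every class of a cluster that has at least two elements is a cluster. Any two clusters are nested or disjoint.

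If $I$ is a cluster and $j\notin I$, then $a_{I,j}=\infty$. To see this, let $I'$ be the smallest cluster containing $I\cup\{j\}$. Then $I$ and $j$ lie in different classes of $I'$. Hence $\delta_{I}^{n}/\delta_{I'}^{n}\to 0$, while $|\alpha_{j}^{n}-\alpha_{\min I}^{n}|/\delta_{I'}^{n}$ has a positive limit.

By (\ref{eq-small}), for every cluster $I$ and every $j\in I_{0}$ the disk $X_{I}^{n}(D_{j}^{n})$ shrinks to $a_{I,j}$. Let $E_{I}=\{a_{I,j}\,;\,j\in I_{0}\}$, and let $\kappa_{I}$ be the number given by (\ref{eq-nu}) and (\ref{eq-kappa}) for these disks. Let $\I$ be the set of clusters with $\kappa_{I}>0$. We claim that
\begin{equation}\label{eq-sum}
\sum_{I\in\I}\kappa_{I}\geq\gamma-2>m.
\end{equation}

Let $N$ be the number of all clusters, and suppose first that no cluster has $q-1$ elements. Each index $j$ forms a one-element class of exactly one cluster, and contributes $1-1/\nu_{j}$ there. Each cluster $I\neq I_{0}$ contributes $1$ to the cluster of which it is a class, and the point $\infty\in E_{I}$ contributes $1$ to $\kappa_{I}$. Hence the sum of all the $\kappa_{I}$ is $\gamma+2(N-1)-2N=\gamma-2$. If $I_{0}\setminus\{j\}$ is a cluster, its point $\infty$ contributes only $1-1/\nu_{j}$. In that case $\kappa_{I_{0}}=-1/\nu_{j}$, so the sum over $I\neq I_{0}$ is $\gamma-2$. In both cases (\ref{eq-sum}) follows.

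{\it Step 3: A measure on the sphere.}
For $I\in\I$ let $\rho_{I}$ be the metric of Lemma \ref{lem-orbifold} on $\RC\setminus E_{I}$, which has area $2\pi\kappa_{I}$. By (\ref{eq-sum}), there are smooth functions $0\leq\psi_{I}\leq 1$ with compact supports $Q_{I}\subset\C\setminus E_{I}$ such that
$$
S:=\sum_{I\in\I}\int\psi_{I}\rho_{I}^{2}\,dA>2\pi m.
$$
Fix $\theta>1$ with $\lambda:=2\pi m\theta/S<1$, and consider the smooth probability measure
$$
\mu_{n}=\frac{1}{S}\sum_{I\in\I}(X_{I}^{n})^{*}(\psi_{I}\rho_{I}^{2}\,dA).
$$
For large $n$ its summands have disjoint supports. Indeed, if $X_{I}^{n}(w_{n})\in Q_{I}$ along a subsequence, then $|w_{n}-\alpha_{j}^{n}|/\delta_{I}^{n}$ stays between positive constants for $j\in I$ and tends to $\infty$ for $j\notin I$. Thus $I$ is the set of those $j$ for which $|w_{n}-\alpha_{j}^{n}|/\min_{i}|w_{n}-\alpha_{i}^{n}|$ is bounded, and so it is determined by the sequence $w_{n}$.

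Lemma \ref{lem-limit}(ii), applied to $X_{I}^{n}\circ g_{n}$ for each $I\in\I$, now gives
\begin{equation}\label{eq-pullback}
2\pi m\,g_{n}^{*}\mu_{n}\leq\lambda\,\Delta\ell\,dA\quad\text{on }\D
\end{equation}
for large $n$. The potential
$$
\phi_{n}(w)=\int\log\frac{1}{|w,\zeta|}\,d\mu_{n}(\zeta)
$$
is smooth and nonnegative on $\RC$. The measure $\mu_{n}$ is supported in a fixed disk of $\C$, so its density with respect to $dA/(1+|\zeta|^{2})^{2}$ is at most $C\Lambda_{n}^{-2}$. Therefore
\begin{equation}\label{eq-potential}
\phi_{n}(w)\leq\log\frac{1}{\Lambda_{n}}+\frac{C}{\Lambda_{n}^{2}}\int\log^{+}\frac{\Lambda_{n}}{|w,\zeta|}\,\frac{dA(\zeta)}{(1+|\zeta|^{2})^{2}}=\log\frac{1}{\Lambda_{n}}+\frac{\pi C}{2}.
\end{equation}

{\it Step 4: Conclusion.}
We have $\Delta(\phi_{n}\circ g_{n})\,dA=2(g_{n}^{\#})^{2}dA-2\pi g_{n}^{*}\mu_{n}$. By (\ref{eq-u}) and (\ref{eq-pullback}), the function $\tilde{u}_{n}=u_{n}-m\,\phi_{n}\circ g_{n}$ satisfies $\Delta\tilde{u}_{n}\leq\lambda\Delta\ell$. Since $\tilde{u}_{n}\leq u_{n}\leq\tilde{u}_{n}+m\max\phi_{n}$, Lemma \ref{lem-distance} and (\ref{eq-potential}) show that the $n$th metric satisfies
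$$
d(0)\leq\frac{e^{m\max\phi_{n}}}{1-\lambda}\,e^{u_{n}(0)}\leq C\Lambda_{n}^{-m}e^{u_{n}(0)}.
$$
Next fix $I\in\I$ and put $h_{n}=X_{I}^{n}\circ g_{n}$. Since $(\delta_{I}^{n})^{2}(1+|h_{n}|^{2})\leq C(1+|g_{n}|^{2})$, Lemma \ref{lem-limit}(i) gives
$$
g_{n}^{\#}(0)\leq Ch_{n}^{\#}(0)/\delta_{I}^{n}\leq C\Lambda_{n}^{-1}.
$$
By (\ref{eq-K}) we conclude that $|K(0)|^{1/2}d(0)\leq C\Lambda_{n}^{-m-1}$ for large $n$. This contradicts (\ref{eq-contrary}).
\end{proof}

\subsection{Proof of Theorem \ref{thm-criterion}}
For part (i) we average $u$ over hyperbolic disks, a device familiar from the theory of interpolation and sampling (\cite{BO1995}).

\begin{proof}[Proof of (i) and of the last assertion]
Fix $r$ with $T_{\F}(r)<\infty$, and put $\lambda=mT_{\F}(r)/\ell(r)$. Let $u$ solve (\ref{eq-u}) on $\D$ with $g\in\F$. Define the smooth function
$$
\tilde{u}(a)=\frac{1}{2\pi\ell(r)}\int_{\D_{r}}u(\varphi_{a}(z))\,\Delta\ell(z)\log\frac{r}{|z|}\,dA(z).
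$$
By (\ref{eq-Jensen}) the weight has total mass one. So $\tilde{u}(a)$ is an average of the numbers $M_{t}(u\circ\varphi_{a})=u(a)+mT(t,g\circ\varphi_{a})$ over $0<t<r$, and
\begin{equation}\label{eq-average}
u\leq\tilde{u}\leq u+mT_{\F}(r).
\end{equation}
Taking means over hyperbolic circles of a fixed radius commutes with the Laplace--Beltrami operator $(\Delta\ell)^{-1}\Delta$ (see \cite[Chapter II]{He1984}). Hence, again by (\ref{eq-Jensen}),
\begin{equation}\label{eq-commute}
\frac{\Delta\tilde{u}}{\Delta\ell}(a)=\frac{1}{2\pi\ell(r)}\int_{\D_{r}}\Delta(u\circ\varphi_{a})\log\frac{r}{|z|}\,dA=\frac{mT(r,g\circ\varphi_{a})}{\ell(r)}\leq\lambda.
\end{equation}

For $0<t<1$ it follows that
$$
mT(t,g)\leq M_{t}(\tilde{u})-u(0)\leq\lambda\ell(t)+mT_{\F}(r).
$$
Thus $\limsup_{t\to 1}T_{\F}(t)/\ell(t)\leq T_{\F}(r)/\ell(r)$. This is trivially true also when $T_{\F}(r)=\infty$, and the last assertion of the theorem follows.

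Now let $\lambda<1$. By invariance it suffices to prove the bound at $0$. By (\ref{eq-average}), (\ref{eq-commute}) and Lemma \ref{lem-distance},
$$
d(0)\leq\frac{e^{u(0)+mT_{\F}(r)}}{1-\lambda}.
$$
On $\D_{r}$ we can choose the representation $G=(g_{0},g_{1})$ of $g$ so that $\|G\|$ has boundary value $1$. Then $\|G\|\leq 1$ and $\|G(0)\|=e^{-T(r,g)}$. Cauchy's estimate gives
$$
g^{\#}(0)\leq\frac{\|G'(0)\|}{\|G(0)\|}\leq\frac{e^{T_{\F}(r)}}{r}.
$$
Together with (\ref{eq-K}), these two inequalities prove (i).
\end{proof}

\begin{proof}[Proof of (ii)]
We first observe that the $m$-curvature bound passes from $\F$ to $\overline{\F}$ with the same constant. Let $g_{n}\in\F$ converge to $g$, and let $u$ solve (\ref{eq-u}) for $g$. For $r<1$, the solutions for $g_{n}$ on $\D_{r}$ with boundary values $u$ converge uniformly to $u$. By invariance the bound holds for their metrics on $\D_{r}$, hence for $e^{u}|dz|$ on $\D_{r}$. Now let $r\to 1$.

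{\it Case 1: $\F$ is normal.}
By the observation, it suffices to construct the complete metric. Marty's theorem and invariance give a constant $B$ such that
\begin{equation}\label{eq-normal}
2m(g^{\#})^{2}\leq B\Delta\ell\qquad(g\in\overline{\F}).
\end{equation}
Put $r(s)=\tanh(s/2)$, so that $\D_{r(s)}$ has hyperbolic radius $s$ and $\ell(r(s))=2\log\cosh(s/2)$. Let $\Theta(s)=mT_{\F}(r(s))$ and $\Theta(0)=0$. This function is locally bounded by (\ref{eq-normal}). Since $m\beta(\F)\geq 1$, we have $\Theta(s)\geq s-\log 4$. Hence $\Theta(s)-(1-1/n)s$ tends to $\infty$ with $s$, and there is $s_{n}\geq n$ at which it is within $1$ of its supremum over $[0,s_{n}]$. This means that
\begin{equation}\label{eq-record}
\Theta(s_{n})-\Theta(s_{n}-t)\geq(1-1/n)\,t-1\qquad(0\leq t\leq s_{n}).
\end{equation}

Put $r_{n}=r(s_{n})$, and choose $g_{n}\in\F$ with $b_{n}:=mT(r_{n},g_{n})\geq\Theta(s_{n})-1$. Let $u_{n}$ be the solution of (\ref{eq-u}) for $g_{n}$ on $\D_{r_{n}}$ with constant boundary value $b_{n}$. Then $u_{n}(0)=0$. By (\ref{eq-normal}), $u_{n}-B\ell$ is superharmonic, so
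\begin{equation}\label{eq-barrier}
u_{n}\geq b_{n}-B(\ell(r_{n})-\ell)\quad\text{on }\overline{\D}_{r_{n}}.
\end{equation}
Let $a\in\D_{r_{n}}$, $t=\dist(0,a)$ and $r'=r(s_{n}-t)$. The circle $\varphi_{a}(\partial\D_{r'})$ lies in $\overline{\D}_{r_{n}}$, and
$$
M_{r'}(u_{n}\circ\varphi_{a})\leq u_{n}(a)+\Theta(s_{n}-t),\qquad M_{r'}(\ell\circ\varphi_{a})=\ell(a)+\ell(r').
$$
Since $\cosh(x+y)\leq 2\cosh x\cosh y$, we have $\ell(r_{n})-\ell(a)-\ell(r')\leq\log 4$. Averaging (\ref{eq-barrier}) over this circle and using (\ref{eq-record}), we obtain
\begin{equation}\label{eq-lower}
u_{n}(a)\geq(1-1/n)\dist(0,a)-2-B\log 4.
\end{equation}

Pass to a subsequence with $g_{n}\to g\in\overline{\F}$. On each $\D_{r}$, the function $u_{n}$ is the sum of a uniformly convergent Green potential and a harmonic function. The harmonic functions are uniformly bounded below by (\ref{eq-lower}), and bounded at $0$. By Harnack's theorem, a subsequence of $u_{n}$ converges locally uniformly on $\D$ to a solution $u$ of (\ref{eq-u}) for $g$. By (\ref{eq-lower}), $u\geq\ell-C$ for a constant $C$. Hence $e^{u}|dz|$ is complete, and its curvature is bounded by (\ref{eq-K}) and (\ref{eq-normal}). As $u\to\infty$ at $\partial\D$, it is not harmonic, so $g$ is nonconstant.

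{\it Case 2: $\F$ is not normal.}
By Marty's theorem and invariance, $g^{\#}(0)$ is unbounded on $\F$. Lemma \ref{lem-Zalcman} gives $f$ on $\C$ with $f^{\#}\leq f^{\#}(0)=1$ such that $f(Rz)$ belongs to $\overline{\F}$ for all $R>0$. Suppose that $\F$ satisfies the $m$-curvature bound. Then the bound holds, with one constant, for all metrics (\ref{eq-metric}) with $g=f$ on all disks $\D_{R}$.

For $R\geq 1$ let $u$ solve (\ref{eq-u}) for $f$ on $\D_{R}$ with boundary value $0$. Then $u(0)=-mT(R,f)$. Since $\Delta u\leq 2m$, we have $u\geq m(|z|^{2}-R^{2})/2$, and so $u\geq-m$ for $|z|\geq R-1/R$. Thus $d(0)\geq e^{-m}/R$, and the bound at $0$ gives $e^{mT(R,f)}=O(R)$. It follows that $f$ is rational, say $f=P_{1}/P_{0}$ with coprime polynomials. The metric $(|P_{0}|^{2}+|P_{1}|^{2})^{m}|dz|^{2}$ is complete on $\C$ and has $K(0)\neq 0$. Its restrictions to $\D_{R}$ violate the bound for large $R$, a contradiction.
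\end{proof}

\subsection{Proof of Theorem \ref{thm-counter}}
We start from the following metrics.

\begin{lemma}\label{lem-model}
Let $J$ and $\kappa$ be as in Lemma \ref{lem-orbifold}. Then (\ref{eq-u}) with $g=J$ has a solution $u_{0}$ on $\D$ such that $u_{0}-(m/\kappa)\ell$ is bounded below.
\end{lemma}

\begin{proof}
Let $e^{v}|dz|$ be the pull-back by $J$ of the metric
$$
\frac{|dw|}{1+|w|^{2}}\prod_{a\in E}|w,a|^{1/\nu(a)-1}.
$$
The function $v$ is smooth on $\D$ by Lemma \ref{lem-orbifold}(i), and direct computation gives $\Delta v=2\kappa(J^{\#})^{2}$. By Lemma \ref{lem-orbifold}(ii), the displayed metric dominates a positive multiple of $\rho|dw|$. So $v-\ell$ is bounded below, and we take $u_{0}=(m/\kappa)v$.
\end{proof}

We shall remove one point from each island of a suitable $J$. If the islands are long and we always take the end farther from the origin, the removed set is very sparse.

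\begin{proof}[Proof of Theorem \ref{thm-counter}]
Apply Lemma \ref{lem-orbifold} to $E=\{0,-1,\infty\}$ with $\nu(0)=\nu(\infty)=\infty$ and $\nu(-1)=2$, so that $\kappa=1/2$. We normalize $J$ so that $J(0)\notin E$. Then $J^{\#}(0)\neq 0$, and the points $\sigma(0)$, $\sigma\in\Gamma$, are distinct and uniformly separated. Comparing areas, we find a constant $C_{0}$ such that
\begin{equation}\label{eq-orbit}
\#\{\sigma\in\Gamma\,;\,\cosh\dist(0,\sigma(c))\leq X\}\leq C_{0}X\qquad(c\in\D,\ X>0).
\end{equation}
Choose numbers $\tau_{j}>0$ with $\sum_{j=1}^{\infty}C_{0}/\cosh(\tau_{j}/2)\leq 1/8$.

The image under $J$ of a closed hyperbolic disk is compact and misses $0$. So we can choose successively $x_{1}>y_{1}>x_{2}>y_{2}>\cdots>0$ such that $\dist(J^{-1}(x_{j}),J^{-1}(y_{j}))\geq\tau_{j}$. Enlarge the intervals $[y_{j},x_{j}]$ slightly to open intervals with pairwise disjoint closures in $(0,\infty)$. Let $V_{j}$ be the disks that have these intervals as diameters.

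Fix a component $W_{j}$ of $J^{-1}(V_{j})$. The components of $J^{-1}(V_{j})$ are the sets $\sigma(W_{j})$, $\sigma\in\Gamma$, and $J$ maps each of them bijectively onto $V_{j}$. Let $a_{j},b_{j}\in W_{j}$ lie over $x_{j},y_{j}$, and let $c_{j}$ be their hyperbolic midpoint. Let $z_{j,\sigma}$ be whichever of $\sigma(a_{j})$, $\sigma(b_{j})$ is farther from $0$, with either choice in case of a tie. Let $Z$ be the set of all $z_{j,\sigma}$. For the midpoint $c$ of any two points $a,b$ we have
$$
\cosh\dist(0,a)+\cosh\dist(0,b)=2\cosh\frac{\dist(a,b)}{2}\,\cosh\dist(0,c).
$$
Hence $\cosh\dist(0,z_{j,\sigma})\geq\cosh(\tau_{j}/2)\cosh\dist(0,\sigma(c_{j}))$. On $\D_{r}$ we have $\cosh\dist(0,z)\leq 2/(1-r^{2})$. By (\ref{eq-orbit}), the number $n(r)$ of points of $Z\cap\D_{r}$ therefore satisfies
$$
n(r)\leq\frac{1}{4(1-r^{2})}.
$$
In particular $n(r)=0$ for $r\leq 1/2$. Consider the finite Blaschke product
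$$
B_{r}(z)=\prod_{a\in Z\cap\D_{r}}\frac{r(z-a)}{r^{2}-\bar{a}z}
$$
on $\D_{r}$. Since $1/t\leq 4t$ for $t\geq 1/2$,
\begin{equation}\label{eq-Blaschke}
\log\frac{1}{|B_{r}(0)|}=\int_{0}^{r}\frac{n(t)}{t}\,dt\leq\int_{0}^{r}\frac{t\,dt}{1-t^{2}}=\frac{\ell(r)}{2}.
\end{equation}

Now fix $m$, and let $\F$ be the family of all $J\circ\varphi$ with $\varphi\colon\D\to\D\setminus Z$ holomorphic. It is invariant. It is normal by the Schwarz--Pick lemma and Marty's theorem, because $\rho|dw|$ dominates a positive multiple of the spherical metric.

Let $u_{0}$ be given by Lemma \ref{lem-model}. Since $m/\kappa\geq 2$, the function $u_{0}-2\ell$ is bounded below. On $\Sigma_{r}=\D_{r}\setminus Z$, the function $u=u_{0}-\log|B_{r}|\geq u_{0}$ solves (\ref{eq-u}) for $J$. We estimate the metric $e^{u}|dz|$, writing $c$ for positive constants independent of $r$. A divergent curve in $\Sigma_{r}$ either tends to a point of $Z\cap\D_{r}$, and then has infinite length, or approaches $\partial\D_{r}$. Hence
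$$
d(0)\geq c\int_{0}^{r}\frac{dt}{(1-t)^{2}}=\frac{cr}{1-r}.
$$
By (\ref{eq-K}) and (\ref{eq-Blaschke}), $|K(0)|^{1/2}\geq c(1-r)^{1/2}$. So $|K(0)|^{1/2}d(0)\to\infty$ as $r\to 1$. Lifting these metrics by universal coverings $\D\to\Sigma_{r}$, we see that $\F$ does not satisfy the $m$-curvature bound. By Theorem \ref{thm-criterion}, there is a complete metric (\ref{eq-metric}) of bounded curvature on $\D$ whose function $g$ is a nonconstant limit of functions $g_{n}=J\circ\varphi_{n}\in\F$.

Suppose that $g$ has an island $U$ over $V_{j}$. Take a disk $V'$ containing $x_{j}$ and $y_{j}$ with $\overline{V'}\subset V_{j}$. Since $g(U)=V_{j}$ and $g(\partial U)\subset\partial V_{j}$, for large $n$ the set $g_{n}(U)$ meets $V'$ and $g_{n}(\partial U)$ misses $\overline{V'}$. Thus $g_{n}^{-1}(V')$ has a relatively compact component $U'\subset U$, which $g_{n}$ maps properly onto $V'$. The connected set $\varphi_{n}(U')$ lies in one $\sigma(W_{j})$, where $J$ is injective. It must therefore contain both $\sigma(a_{j})$ and $\sigma(b_{j})$. One of these points is in $Z$, which $\varphi_{n}$ omits. This contradiction completes the proof.
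\end{proof}

\begin{remark}\label{rem-threshold}
Given $\alpha_{j}$ and $\nu_{j}\geq 2$ with $2<\gamma\leq m+2$, apply Lemma \ref{lem-model} with $\nu(\alpha_{j})=\nu_{j}$. Then $m/\kappa\geq 1$, so $e^{u_{0}}|dz|$ is a complete nonflat metric for which all $\alpha_{j}$-points of $g=J$ have multiplicity $\nu_{j}$. If $\gamma\leq 2$, we first add omitted values until $2<\gamma\leq 3$. Hence no curvature bound holds when (\ref{eq-gamma}) fails.
\end{remark}

\section{Applications}
We now specialize the results to several classes of surfaces. For the definitions and the representation formulas we refer to \cite[Section 4]{Ka2015}. Below, $\gamma$, $L_{j}$ and $L$ are formed from $\alpha_{j}$ and $\nu_{j}$ as in Theorem \ref{thm-bound}.

\subsection{Gauss map of minimal surfaces in $\R^{3}$}
The induced metric of an oriented minimal surface is (\ref{eq-metric}) with $m=2$, where $g$ is the Gauss map. Theorem \ref{thm-bound} and Example \ref{exa-sharp} give the optimal form of (\ref{eq-Fujimoto}).

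\begin{theorem}
Let $\gamma>4$. Suppose that the Gauss map of an oriented minimal surface in $\R^{3}$ has no island of multiplicity less than $\nu_{j}$ over $D(\alpha_{j},\varepsilon_{2}L_{j})$ for any $j$. This is the case, for instance, if it omits five values $\alpha_{1},\ldots,\alpha_{5}$. Then
$$
|K(p)|^{1/2}\leq\frac{C_{2}}{L^{3}\,d(p)}
$$
at every point, with an absolute constant $C_{2}$. The factor $L^{-3}$ cannot be replaced by any function that is $o(L^{-3})$ as $L\to 0$.
\end{theorem}

By the Enneper--Weierstrass formula, every metric (\ref{eq-metric}) on $\D$ with $m=2$ is induced by a minimal immersion with Gauss map $g$. Theorems \ref{thm-criterion} and \ref{thm-counter} thus take the following form.

\begin{theorem}
The conformal minimal immersions $\D\to\R^{3}$ whose Gauss maps lie in an invariant family $\F$ satisfy a common bound $|K|^{1/2}\leq C/d$ if and only if $\beta(\F)<1/2$.
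\end{theorem}

\begin{theorem}
There is a nonflat complete minimal immersion $\D\to\R^{3}$ of bounded curvature whose Gauss map has no island over any of infinitely many spherical caps with pairwise disjoint closures.
\end{theorem}

\subsection{Constant mean curvature one surfaces in $\H^{3}$ and maxfaces in $\R^{3}_{1}$}
A nonflat constant mean curvature one surface in $\H^{3}$, with hyperbolic Gauss map $G$ and Hopf differential $Q$, has the dual metric $(1+|G|^{2})^{2}|Q/dG|^{2}$. A maxface in $\R^{3}_{1}$ with Weierstrass data $(g,\omega)$, where $g$ is the Lorentzian Gauss map, carries the metric $(1+|g|^{2})^{2}|\omega|^{2}$. Both are of the form (\ref{eq-metric}) with $m=2$.

\begin{corollary}
Let $\gamma>4$. If the hyperbolic, respectively Lorentzian, Gauss map has no island of multiplicity less than $\nu_{j}$ over $D(\alpha_{j},\varepsilon_{2}L_{j})$ for any $j$, then the corresponding metric above satisfies $|K|^{1/2}\leq C_{2}/(L^{3}d)$.
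\end{corollary}

\subsection{Improper affine fronts in $\R^{3}$ and flat fronts in $\H^{3}$}
An improper affine front with holomorphic data $(F,G)$ carries the metric $2(|dF|^{2}+|dG|^{2})$, and its Lagrangian Gauss map is $dF/dG$. A simply connected flat front in $\H^{3}$ with canonical forms $\omega$ and $\theta$ carries the metric $|\omega|^{2}+|\theta|^{2}$. These metrics are of the form (\ref{eq-metric}) with $m=1$ and with $g=dF/dG$ and $g=\theta/\omega$, respectively.

\begin{corollary}
Let $\gamma>3$. If $dF/dG$, respectively $\theta/\omega$, has no island of multiplicity less than $\nu_{j}$ over $D(\alpha_{j},\varepsilon_{1}L_{j})$ for any $j$, then the corresponding metric above satisfies $|K|^{1/2}\leq C_{1}/(L^{2}d)$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Ah1935} L. V. Ahlfors, Zur Theorie der \"Uberlagerungsfl\"achen, Acta Math. 65 (1935), 157--194.

\bibitem{Ah1938} L. V. Ahlfors, An extension of Schwarz's lemma, Trans. Amer. Math. Soc. 43 (1938), 359--364.

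\bibitem{Be1998} W. Bergweiler, A new proof of the Ahlfors five islands theorem, J. Anal. Math. 76 (1998), 337--347.

\bibitem{BO1995} B. Berndtsson and J. Ortega Cerd\`a, On interpolation and sampling in Hilbert spaces of analytic functions, J. Reine Angew. Math. 464 (1995), 109--128.

\bibitem{Ca1958} E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, Duke Math. J. 25 (1958), 45--56.

\bibitem{CLLR2021} X. Chen, Y. Li, Z. Liu and M. Ru, Curvature estimate on an open Riemann surface with the induced metric, Math. Z. 298 (2021), 451--467.

\bibitem{CH2026} Y. Chen and D. T. Huynh, A curvature estimate for holomorphic maps on open Riemann surfaces, arXiv:2603.15562.

\bibitem{FK1992} H. M. Farkas and I. Kra, Riemann Surfaces, second edition, Springer, New York, 1992.

\bibitem{Fu1983} H. Fujimoto, Value distribution of the Gauss maps of complete minimal surfaces in $\R^{m}$, J. Math. Soc. Japan 35 (1983), 663--681.

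\bibitem{Fu1988} H. Fujimoto, On the number of exceptional values of the Gauss maps of minimal surfaces, J. Math. Soc. Japan 40 (1988), 235--247.

\bibitem{Fu1992} H. Fujimoto, On the Gauss curvature of minimal surfaces, J. Math. Soc. Japan 44 (1992), 427--439.

\bibitem{He1984} S. Helgason, Groups and Geometric Analysis, Academic Press, Orlando, 1984.

\bibitem{Kas2026} S. Kasao, Application of the Bloch--Ros principle to ramification theorem, arXiv:2605.29567.

\bibitem{KK2024} S. Kasao and Y. Kawakami, Bloch--Ros principle and its application to surface theory, arXiv:2402.12909.

\bibitem{Ka2013} Y. Kawakami, On the maximal number of exceptional values of Gauss maps for various classes of surfaces, Math. Z. 274 (2013), 1249--1260.

\bibitem{Ka2015} Y. Kawakami, Function-theoretic properties for the Gauss maps of various classes of surfaces, Canad. J. Math. 67 (2015), 1411--1434; arXiv:1311.1931.

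\bibitem{Kn1983} F. F. Knudsen, The projectivity of the moduli space of stable curves, II, Math. Scand. 52 (1983), 161--199.

\bibitem{Os1960} R. Osserman, On the Gauss curvature of minimal surfaces, Trans. Amer. Math. Soc. 96 (1960), 115--128.

\bibitem{OR1997} R. Osserman and M. Ru, An estimate for the Gauss curvature of minimal surfaces in $\R^{m}$ whose Gauss map omits a set of hyperplanes, J. Differential Geom. 46 (1997), 578--593.

\bibitem{Ro2002} A. Ros, The Gauss map of minimal surfaces, in: Differential Geometry, Valencia 2001, World Scientific, 2002, 235--252.

\bibitem{Se1993} K. Seip, Beurling type density theorems in the unit disk, Invent. Math. 113 (1993), 21--39.

\bibitem{Ya1978} S.-T. Yau, A general Schwarz lemma for K\"ahler manifolds, Amer. J. Math. 100 (1978), 197--203.

\bibitem{Za1998} L. Zalcman, Normal families: new perspectives, Bull. Amer. Math. Soc. (N.S.) 35 (1998), 215--230.

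\end{thebibliography}

\end{document}
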